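\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\wbar}{\overline{w}}

\title{A short proof of the sup-norm estimate\\ for $\dbar$ on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of S.-Y.~Li: if $\Omega\subset\CC$ is a bounded domain with $C^{1,\alpha}$ boundary, then the canonical solution of $\dbar u=f$ on $\Omega^n$ satisfies $\|u\|_\infty\le C\|f\|_\infty$. The case of the polydisc is Kerzman's problem. We cut the Bergman projection of $\Omega$ into dyadic pieces and multiply out. All estimates are made in one variable, and neither the data nor the domain is approximated.
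\end{abstract}

\section{Introduction}

On a bounded pseudoconvex domain $W\subset\CC^n$, H\"ormander's theorem \cite{Hor} provides, for each $\dbar$-closed form $f=\sum f_j\,d\zbar_j$ with $f_j\in L^2(W)$, a function $u\in L^2(W)$ such that $\dbar u=f$ in the sense of distributions. Exactly one such $u$ is orthogonal to the space $A^2(W)$ of square integrable holomorphic functions. It is called the canonical solution.

In 1970, Henkin \cite{Hen70} and Grauert and Lieb \cite{GL} found bounded solutions for bounded data on smooth strictly pseudoconvex domains. A year later Kerzman \cite{Ker} asked: \emph{does every bounded $\dbar$-closed $(0,1)$-form on the polydisc admit a bounded solution?} For data with some smoothness up to the boundary, the sup-norm estimate was proved on the bidisc by Henkin \cite{Hen71} and, for the canonical solution, by Landucci \cite{Lan}. Chen and McNeal \cite{CM} and Fassina and Pan \cite{FP} treated more general products, still with hypotheses on derivatives of $f$. Dong, Pan and Zhang \cite{DPZ} estimated the canonical solution for data continuous up to the boundary on products of $C^2$ planar domains. Building on their work, Yuan \cite{Yuan} removed the continuity assumption, which answers Kerzman's question. Li \cite{Li} gave a different solution that needs only a $C^{1,\alpha}$ boundary.

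The purpose of this paper is to prove Li's theorem in a simpler way. We write $\|f\|_{L^p_{(0,1)}}=\max_j\|f_j\|_{L^p}$.

\begin{theorem}\label{main}
Suppose that $\Omega\subset\CC$ is a bounded domain whose boundary is of class $C^{1,\alpha}$, $\alpha>0$. There is a constant $C=C(\Omega,n)$ such that, for every $\dbar$-closed $f\in L^\infty_{(0,1)}(\Omega^n)$, the canonical solution of $\dbar u=f$ satisfies
\begin{equation}\label{est}
\|u\|_{L^\infty(\Omega^n)}\le C\|f\|_{L^\infty_{(0,1)}(\Omega^n)}.
\end{equation}
This solution is given explicitly by the series \eqref{formula}, which converges absolutely in $L^\infty(\Omega^n)$.
\end{theorem}

Here is the idea. In one variable the Bergman projection is $P=I-T\dbar$, where $T$ is the canonical solution operator. Let $T_m$ be the part of $T$ where $|z-w|\approx2^{-m}$, and put $B_0=I$ and $B_m=-T_m\dbar$. Then $P=\sum_{m\ge0}B_m$, and on $L^\infty$ one has $\|T_m\|\le Cm2^{-m}$ and $\|B_m\|\le C(1+m)$. The canonical solution is annihilated by $P\otimes\cdots\otimes P$, so
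\[
u=-\sum_{(m_1,\dots,m_n)\ne0}(B_{m_1}\otimes\cdots\otimes B_{m_n})\,u .
\]
In each term we use the equation $\partial u/\partial\zbar_j=f_j$ once, in a variable for which $m_j$ is largest. This gains the factor $2^{-\max_i m_i}$, and the series converges.

The earlier proofs start from smooth data and integrate by parts repeatedly against singular kernels in several variables. In \cite{DPZ,Yuan} one estimates mixed derivatives of order up to $n-1$ of these kernels, and then proves their stability under an exhaustion of the domain. The proof in \cite{Li} uses a decomposition of the Green's function based on conformal maps and Schauder theory, the $L^p$ boundedness of $P$, an induction over families of kernels, and an exhaustion. None of these steps is needed here. Apart from H\"ormander's theorem, which serves only to define $u$, we use textbook facts about harmonic functions and $L^p$ spaces.

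Several ingredients are not new. The expression of $T$ through the Green's function appears in Barletta and Landucci \cite{BL} and in \cite{DPZ,Li}. For $C^2$ domains, Proposition~\ref{kernel} is in \cite{DPZ}, following Kerzman and \cite{BL}. Such bounds on less regular domains go back to Widman \cite{Wid}; we prove what we need by the classical barrier method. That the kernel of $T$ vanishes on the boundary, so that no boundary terms arise, is the key observation of \cite{Yuan} and is also used in \cite{Li}. Finally, our choice of $j$ is a dyadic counterpart of the weights by which \cite{FP,DPZ,Li} share the singularity among the variables. It resembles the sorting by highest frequency in paraproducts \cite{Bony}. The simplification comes from cutting each factor \emph{before} the product is formed, and from applying the product to $u$ itself.

Section 2 contains the bounds for the Green's function, and Section 3 the series for $P$. Theorem~\ref{main} is proved in Section 4. Section 5 records what else the argument gives.

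\section{Estimates for the Green's function}

We may assume that $\alpha\le1$ and, after a dilation, that $\operatorname{diam}\Omega\le1$. Let $D(a,\rho)$ be the open disc with center $a$ and radius $\rho$, and let $d(z)=\operatorname{dist}(z,\partial\Omega)$. In Sections 2--4, $C$ denotes constants that depend only on $\Omega$. Recall that a harmonic function $h$ on $D(a,\rho)$ satisfies
\begin{equation}\label{interior}
|\nabla h(a)|\le \frac{C}{\rho}\sup|h|,\qquad\text{and}\qquad
|\nabla h(a)|\le\frac{2}{\rho}\,h(a)\quad\text{if }h\ge0 .
\end{equation}

The regularity of $\partial\Omega$ enters only as follows. By a rigid motion, move a given boundary point to $0$ and its inner normal to the positive real axis. Near $0$, the domain then lies in $\{x+iy: x>-C|y|^{1+\alpha}\}$. Hence there are $M,r_0>0$, independent of the boundary point, such that
\begin{equation}\label{geom}
|\arg w|\le \frac\pi2+M|w|^\alpha\qquad\text{for }w\in\Omega\cap D(0,r_0).
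\end{equation}

\begin{lemma}\label{grad}
Let $a\in\Omega$ and $0<\rho\le1$. If $h$ is bounded and harmonic on $\Omega\cap D(a,\rho)$ and tends to $0$ at each point of $\partial\Omega\cap D(a,\rho)$, then $|\nabla h(a)|\le C\rho^{-1}\sup|h|$.
\end{lemma}

\begin{proof}
For $\zeta=re^{i\theta}$ with $|\theta|<\pi$, consider the harmonic function
\[
b(\zeta)=\operatorname{Re}\,(2\zeta-\zeta^{1+\alpha})
=r\big[\,2\cos\theta-r^\alpha\cos((1+\alpha)\theta)\,\big].
\]
For $|\theta|\le\pi/2$ we have $\cos\theta\ge0$ and $\cos\theta\ge\cos((1+\alpha)\theta)$, never with equality in both. So $2\cos\theta-\cos((1+\alpha)\theta)$ has a minimum $c\in(0,1]$ on this interval. If $r\le1$, the bracket is therefore at least $cr^\alpha$ for $|\theta|\le\pi/2$, and its $\theta$-derivative is everywhere at most $4$ in modulus. Thus
\begin{equation}\label{barrier}
\frac c2\,r^{1+\alpha}\le b(re^{i\theta})\le3r
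\qquad\text{for }0<r\le1,\quad|\theta|\le\frac\pi2+\frac c8\,r^\alpha .
\end{equation}

We may assume that $h$ is real and $|h|\le1$. Shrinking $\rho$ by a fixed factor, we may also assume that $\rho\le r_0$ and $M\rho^\alpha\le c/8$. If $d(a)\ge\rho/4$, the claim follows from \eqref{interior}. Otherwise, use the coordinates of \eqref{geom} at a boundary point nearest to $a$, and let $U=\Omega\cap D(0,\rho/2)$. Then $D(a,d(a))\subset U$ and $\overline U\subset D(a,\rho)$. By \eqref{geom} and \eqref{barrier}, the function $\frac2c\,b(2w/\rho)$ is positive and harmonic on $U$, and it is at least $1$ on $\Omega\cap\partial U$. On the rest of $\partial U$, $h$ tends to $0$. The maximum principle gives
\[
|h(w)|\le\frac2c\,b(2w/\rho)\le \frac{C|w|}{\rho},\qquad w\in U.
\]
In particular $|h|\le Cd(a)/\rho$ on $D(a,d(a))$. Now apply \eqref{interior} on this disc.
\end{proof}

Let $G$ be the Green's function of $\partial^2/\partial z\partial\zbar$ on $\Omega$. That is, $G(z,w)-\frac2\pi\log|z-w|$ is harmonic in $z\in\Omega$, and $G(z,w)\to0$ as $z\to\partial\Omega$. The function $G$ is symmetric and is smooth off the diagonal. Since $\operatorname{diam}\Omega\le1$, the maximum principle gives
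\begin{equation}\label{green}
0\le-G(z,w)\le\frac2\pi\log\frac1{|z-w|}.
\end{equation}
Put $k(z,w)=\partial G(z,w)/\partial z$.

\begin{proposition}\label{kernel}
For fixed $z\in\Omega$, $k(z,w)\to0$ as $w\to\partial\Omega$. Moreover, if $z,w\in\Omega$ and $r=|z-w|>0$, then
\begin{equation}\label{kbounds}
|k(z,w)|\le\frac Cr\log\frac2r,\qquad
|\nabla_wk(z,w)|\le\frac C{r^2}\log\frac2r .
\end{equation}
\end{proposition}

\begin{proof}
For $w$ close to $\partial\Omega$, the function $-G(\cdot,w)$ is nonnegative and harmonic on $D(z,d(z)/2)$. By \eqref{interior}, $|k(z,w)|\le C|G(z,w)|/d(z)$, which tends to $0$ as $w\to\partial\Omega$.

The first bound in \eqref{kbounds} is Lemma~\ref{grad} for $G(\cdot,w)$ on $\Omega\cap D(z,r/2)$, where $|G(\cdot,w)|\le\log(2/r)$ by \eqref{green}. The second is Lemma~\ref{grad} for the harmonic function $k(z,\cdot)$ on $\Omega\cap D(w,r/2)$, where $|k(z,\cdot)|\le Cr^{-1}\log(2/r)$ by the first.
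\end{proof}

\section{A formula for the Bergman projection}

In this section we work in one variable, and $\dbar h$ means the distributional derivative $\partial h/\partial\wbar$. We use two standard facts. The first is Young's inequality: an integral operator whose kernel is bounded in modulus by $\Phi(z-w)$ has norm at most $\|\Phi\|_{L^1(\CC)}$ on $L^p(\Omega)$, $1\le p\le\infty$. The second is the identity
\begin{equation}\label{parts}
\int_\Omega\varphi\,\dbar h\,dA=-\int_\Omega h\,\dbar\varphi\,dA,
\end{equation}
valid if $h,\dbar h\in L^2(\Omega)$ and if $\varphi\in C^\infty(\Omega)$ has bounded gradient and tends to $0$ at $\partial\Omega$. To see it, take $\eta_\epsilon\in C_0^\infty(\Omega)$ with $0\le\eta_\epsilon\le1$, $\eta_\epsilon=1$ on $\{d\ge\epsilon\}$ and $|\nabla\eta_\epsilon|\le C/\epsilon$. Since $|\varphi|\le d\,\sup|\nabla\varphi|$, the test functions $\eta_\epsilon\varphi$ and their gradients converge pointwise and boundedly to $\varphi$ and $\nabla\varphi$.

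Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto $A^2(\Omega)$, and let
\[
Tg(z)=\int_\Omega k(z,w)g(w)\,dA(w).
\]
By \eqref{kbounds}, $T$ is bounded on $L^2(\Omega)$.

\begin{lemma}\label{canon}
If $h,\dbar h\in L^2(\Omega)$, then $Ph=h-T\dbar h$.
\end{lemma}

\begin{proof}
For $g\in C_0^\infty(\Omega)$, the Green potential $v=\int_\Omega G(\cdot,w)g(w)\,dA(w)$ is smooth, tends to $0$ at $\partial\Omega$, and solves $\partial^2v/\partial z\partial\zbar=g$. Its gradient is bounded by \eqref{kbounds}, because $|\nabla_zG|=2|k|$. Since $Tg=\partial v/\partial z$, we have $\dbar Tg=g$, and \eqref{parts} with $\varphi=\overline v$ shows that $Tg\perp A^2(\Omega)$. By density, both conclusions hold for all $g\in L^2(\Omega)$. Taking $g=\dbar h$, we get $h-Tg\in A^2(\Omega)$ and $Tg\perp A^2(\Omega)$, as required.
\end{proof}

Fix a smooth $\chi:\CC\to[0,1]$ with $\chi(\zeta)=1$ for $|\zeta|\le1$ and $\chi(\zeta)=0$ for $|\zeta|\ge2$. Put $B_0=I$, and for $m\ge1$ define
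\begin{gather*}
k_m(z,w)=\big[\chi(2^{m-1}(z-w))-\chi(2^m(z-w))\big]\,k(z,w),\\
T_mg(z)=\int_\Omega k_m(z,w)g(w)\,dA(w),\qquad
B_mh(z)=\int_\Omega\frac{\partial k_m}{\partial\wbar}(z,w)\,h(w)\,dA(w).
\end{gather*}

\begin{proposition}\label{dyadic}
{\rm(i)} For $1\le p\le\infty$, the operator norms on $L^p(\Omega)$ satisfy
\begin{equation}\label{norms}
\|T_m\|\le Cm\,2^{-m}\quad(m\ge1),\qquad \|B_m\|\le C(1+m)\quad(m\ge0).
\end{equation}

{\rm(ii)} If $h,\dbar h\in L^2(\Omega)$, then $B_mh=-T_m\dbar h$ for $m\ge1$, and $Ph=\sum_{m\ge0}B_mh$ in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
The kernel $k_m$ vanishes unless $2^{-m}\le|z-w|\le2^{2-m}$. Hence \eqref{kbounds} gives
\begin{equation}\label{km}
|k_m|\le Cm\,2^m,\qquad|\nabla_wk_m|\le Cm\,4^m .
\end{equation}
A disc of radius $2^{2-m}$ has area $16\pi\,4^{-m}$, so (i) follows from Young's inequality.

By \eqref{km} and Proposition~\ref{kernel}, we may take $\varphi=k_m(z,\cdot)$ in \eqref{parts}. This gives $B_mh=-T_m\dbar h$. The operator $T-\sum_{m=1}^NT_m$ has kernel $\chi(2^N(z-w))k(z,w)$, so its norm on $L^2(\Omega)$ tends to $0$ by \eqref{kbounds}. Lemma~\ref{canon} now gives $Ph=h-\sum_{m\ge1}T_m\dbar h=\sum_{m\ge0}B_mh$.
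\end{proof}

\section{Proof of Theorem 1.1}

For a bounded operator $A$ on $L^2(\Omega)$, let $A^{(j)}$ be the operator on $L^2(\Omega^n)$ that applies $A$ in the variable $z_j$. Operators acting in different variables commute, as one sees on products of functions of one variable. By Fubini's theorem, the bounds \eqref{norms} hold for $T_m^{(j)}$ and $B_m^{(j)}$ on $L^p(\Omega^n)$.

Let $u\in L^2(\Omega^n)$ be the canonical solution of $\dbar u=f$. The equation $\partial u/\partial\zbar_j=f_j$ holds on almost every slice in the $z_j$-direction. (Test it against $\varphi(z_j)\psi$, where $\psi$ is a test function in the other variables and $\varphi$ runs through a countable $C^1$-dense subset of $C_0^\infty(\Omega)$.) So Proposition~\ref{dyadic} gives
\begin{equation}\label{slice}
B_m^{(j)}u=-T_m^{(j)}f_j\quad(m\ge1),\qquad
P^{(j)}u=\sum_{m\ge0}B_m^{(j)}u .
\end{equation}
The series converges in $L^2(\Omega^n)$ because $\sum\|T_m\|<\infty$.

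The $P^{(j)}$ are commuting orthogonal projections. Their product is therefore the orthogonal projection onto the intersection of their ranges, which is $A^2(\Omega^n)$. Hence
\begin{equation}\label{expand}
0=P^{(1)}\cdots P^{(n)}u=\sum_{m_1\ge0}\cdots\sum_{m_n\ge0}B^{(1)}_{m_1}\cdots B^{(n)}_{m_n}u,
\end{equation}
as an iterated sum in $L^2(\Omega^n)$. For the second equality, take $j=1,\dots,n$ in turn, commute $P^{(j)}$ to the right until it acts on $u$, and insert \eqref{slice}.

The term of \eqref{expand} with $\mathbf m=(m_1,\dots,m_n)=0$ is $u$. For $\mathbf m\ne0$, let $j=j(\mathbf m)$ be the first index with $m_j=\max_im_i$. Then $m_j\ge1$, so by \eqref{slice} the corresponding term is $-u_{\mathbf m}$, where
\[
u_{\mathbf m}=\Big(\prod_{i\ne j}B^{(i)}_{m_i}\Big)T^{(j)}_{m_j}f_j .
\]
Since $m_j\ge(m_1+\cdots+m_n)/n$, the bounds \eqref{norms} give, for $1\le p\le\infty$,
\[
\|u_{\mathbf m}\|_{L^p}\le C^n\,2^{-m_j}\prod_{i=1}^n(1+m_i)\;\|f\|_{L^p_{(0,1)}}
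\le C^n\prod_{i=1}^n\frac{1+m_i}{2^{m_i/n}}\;\|f\|_{L^p_{(0,1)}} .
\]
Summing over $\mathbf m$, we obtain
\begin{equation}\label{sum}
\sum_{\mathbf m\ne0}\|u_{\mathbf m}\|_{L^p(\Omega^n)}\le\frac{C^n}{(1-2^{-1/n})^{2n}}\,\|f\|_{L^p_{(0,1)}(\Omega^n)} .
\end{equation}
The case $p=2$ shows that \eqref{expand} converges absolutely. It can therefore be rearranged as
\begin{equation}\label{formula}
u=\sum_{\mathbf m\ne0}\Big(\prod_{i\ne j}B^{(i)}_{m_i}\Big)T^{(j)}_{m_j}f_j,\qquad j=j(\mathbf m).
\end{equation}
The case $p=\infty$ shows that this series converges absolutely in $L^\infty(\Omega^n)$ and that \eqref{est} holds. This proves Theorem~\ref{main}.\qed

\section{Remarks}

The proof did not use that the $n$ factors are equal, and \eqref{sum} holds for every $p$. Of the boundary it used only \eqref{geom}; this condition also ensures that $G$ vanishes on $\partial\Omega$, since \eqref{barrier} supplies a barrier at each boundary point. We have therefore proved the following statement. Its $L^p$ estimates are in \cite{Yuan} for $C^2$ factors and, when $p>1$, in \cite{Li} for $C^{1,\alpha}$ factors.

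\begin{theorem}
Let $W=\Omega_1\times\cdots\times\Omega_n$, where each $\Omega_j\subset\CC$ is a bounded domain that satisfies \eqref{geom}, with fixed $M,r_0,\alpha>0$, at every boundary point after a suitable rigid motion. For example, each factor may be of class $C^{1,\alpha}$ or convex. There is a constant $C_W$ such that, for all $1\le p\le\infty$ and all $\dbar$-closed $f\in L^2_{(0,1)}(W)\cap L^p_{(0,1)}(W)$, the canonical solution satisfies
\[
\|u\|_{L^p(W)}\le C_W\|f\|_{L^p_{(0,1)}(W)} .
\]
\end{theorem}

Weights can be handled in the same way. In the setting of Theorem~\ref{main}, let $0<\gamma<1$. As $k_m(z,\cdot)$ vanishes on $\partial\Omega$, \eqref{km} gives
\[
|k_m(z,w)|\le Cm\min\{2^m,\,4^md(w)\}\le Cm\,2^{(1+\gamma)m}d(w)^\gamma .
\]
Hence $\|T_mg\|_{L^\infty}\le Cm\,2^{-(1-\gamma)m}\|d^\gamma g\|_{L^\infty}$, and summing \eqref{formula} as before yields
\[
\|u\|_{L^\infty(\Omega^n)}\le\frac{C(\Omega,n)}{(1-\gamma)^{2n}}\,\max_j\|d(z_j)^\gamma f_j\|_{L^\infty(\Omega^n)} .
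\]
This is the weighted estimate of \cite[Theorem 6.1]{Li}, except that the constant stated there has the exponent $n$ in place of $2n$.

\begin{thebibliography}{99}

\bibitem{BL} E.~Barletta and M.~Landucci, \emph{Optimal $L^\infty$ estimates for the canonical solution of the CR-equation}, Complex Variables Theory Appl. 16 (1991), 93--106.

\bibitem{Bony} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

\bibitem{CM} L.~Chen and J.~D.~McNeal, \emph{Product domains, multi-Cauchy transforms, and the $\dbar$ equation}, arXiv:1904.09401.

\bibitem{DPZ} R.~X.~Dong, Y.~Pan and Y.~Zhang, \emph{Uniform estimates for the canonical solution to the $\dbar$-equation on product domains}, arXiv:2006.14484.

\bibitem{FP} M.~Fassina and Y.~Pan, \emph{Supnorm estimates for $\dbar$ on product domains in $\CC^n$}, arXiv:1903.10475.

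\bibitem{GL} H.~Grauert and I.~Lieb, \emph{Das Ramirezsche Integral und die L\"osung der Gleichung $\dbar f=\alpha$ im Bereich der beschr\"ankten Formen}, Rice Univ. Studies 56 (1970), 29--50.

\bibitem{Hen70} G.~M.~Henkin, \emph{Integral representation of functions in strictly pseudoconvex domains and applications to the $\dbar$-problem}, Mat. Sb. 82 (1970), 300--308.

\bibitem{Hen71} G.~M.~Henkin, \emph{A uniform estimate for the solution of the $\dbar$-problem in a Weil region}, Uspekhi Mat. Nauk 26 (1971), 211--212.

\bibitem{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Ker} N.~Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. 24 (1971), 301--379.

\bibitem{Lan} M.~Landucci, \emph{On the projection of $L^2(D)$ into $H(D)$}, Duke Math. J. 42 (1975), 231--237.

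\bibitem{Li} S.-Y.~Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\dbar$ on product domains}, arXiv:2307.04951; see also arXiv:2211.01507.

\bibitem{Wid} K.-O.~Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. 21 (1967), 17--37.

\bibitem{Yuan} Y.~Yuan, \emph{Uniform estimates of the Cauchy-Riemann equation on product domains}, arXiv:2207.02592.

\end{thebibliography}

\end{document}
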